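# Splitting along a Browder–Livesay filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of obstructions to splitting a simple homotopy equivalence along a Browder–Livesay filtration of any length $k$ with a fixed subgroup of index two. It is the twisted cohomology of $\mathbb{RP}^{k-1}$ with coefficients in the Browder–Livesay spectrum. Hence the surgery spectral sequence is a homotopy fixed point spectral sequence. We compute the obstruction groups explicitly for fundamental groups $\rho\times\mathbb Z/2$. We also construct elements of Wall groups whose first nontrivial iterated Browder–Livesay invariant has any prescribed order, and nonzero differentials of every length.

## 1. Introduction

Let $f:M\to X$ be a simple homotopy equivalence of closed topological $n$-manifolds, with $\pi=\pi_1(X)$ and orientation character $w$. The map $f$ *splits* along a submanifold $Y$ if, after a homotopy, it is transversal to $Y$ and is a simple homotopy equivalence over both $Y$ and $X\setminus Y$.

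One calls $(X,Y)$ a *Browder–Livesay pair* if $Y$ is one-sided of codimension one and $\pi_1(Y)\cong\pi$. Then $\rho=\pi_1(X\setminus Y)$ has index two in $\pi$, and the splitting obstruction lies in $LN_{n-1}(\rho\to\pi)$. This is a Wall group of the ring $\mathbb Z\rho$ with a twisted antistructure (see [6], [16], and [19, §12C]).

A *Browder–Livesay filtration* is a sequence
$$
X_k\subset\dots\subset X_1\subset X_0=X,\qquad n-k\ge5, \tag{1.1}
$$
in which consecutive manifolds form Browder–Livesay pairs. We say that it has *type* $\rho$ if $\pi_1(X_i\setminus X_{i+1})=\rho$ for all $i$. Its surgery obstruction groups $LM^k_*$ are the Browder–Quinn groups of the stratified manifold (1.1) (see [3], [15], and [20]).

For $k=2$, Jimenez, Muranov and Repovš [10] introduced the groups $LSP_*$ of obstructions to splitting along the pair $X_2\subset X_1$. Bak and Muranov [1] extended the construction to every length. We write $LSF^k_*$ for their groups, so that $LSF^1=LN$ and $LSF^2=LSP$. The obstruction to splitting $f$ along (1.1) lies in $LSF^k_{n-k}$. There is a cofibration of spectra
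$$
\Sigma^k\mathbb LM^k\longrightarrow\mathbb L(\pi)\longrightarrow\Sigma^{k+1}\mathbb LSF^k, \tag{1.2}
$$
which gives a homomorphism
$$
r_k:L_n(\pi)\to LSF^k_{n-k-1}. \tag{1.3}
$$

The map $r_k$ vanishes on surgery obstructions of normal maps of closed manifolds. The map $r_1$ is the Browder–Livesay invariant [4], and $r_2$ is equivalent to Hambleton's pair of invariants $A,B$ (see [6] and [10]). In general, $r_k(x)=0$ exactly when none of the first $k$ iterated invariants of Kharshiladze is nontrivial on $x$ (see [12] and [15]).

For a fixed type, the tower of spectra $\Sigma^k\mathbb LM^k$ is the part of the Hambleton–Kharshiladze filtration that begins with $\mathbb L(\pi)$ [15, Theorem 4.1]. The first differential of the resulting *surgery spectral sequence* is expressed by an involution on the $LN$-groups [7].

The papers [1] and [10] describe the splitting groups by exact sequences, whose maps then have to be found in each example. Even for three projective spaces, [10, Theorem 4.4] leaves two groups undetermined. It was also unclear whether long filtrations give new invariants. At the end of the preprint of [9], Hegenbarth, Muranov and Repovš note that they know no example of a nontrivial third invariant.

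In this paper we determine the spectra $\mathbb LSF^k$ for all filtrations of type $\rho$, with no restriction on $\pi$ or $w$. Let $C_2=\{\pm1\}$. We define a $C_2$-action on a spectrum $\mathbb N$ with $\pi_n\mathbb N=LN_{n-2}(\rho\to\pi)$, and a map $r:\mathbb L(\pi)\to\mathbb N^{hC_2}$. Our main result, Theorem 3.5, is an equivalence
$$
\Sigma^{k+1}\mathbb LSF^k\simeq\operatorname{Map}(S^{k-1}_+,\mathbb N)^{hC_2}, \tag{1.4}
$$
compatible with change of $k$, under which $r_k$ is the restriction of $r$ to $S^{k-1}$.

This identifies all the differentials of the surgery spectral sequence. For $\pi=\rho\times C_2$ it gives a closed formula for every $LSF^k_*$. It also shows that no finite number of iterated invariants suffices. For every $k$ we find a finitely presented group with exactly one subgroup of index two, and an element $x$ of its oriented Wall group, such that $r_k(x)=0$ and $r_{k+1}(x)\ne0$.

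The case $k=1$ of (1.4) is Wall's theorem. The general proof uses a combinatorial form of the Fourier–Sato transform [11, Chapter III]. That transform commutes with duality only up to the antipodal map, which accounts for the twisted antistructure. For $\rho=1$, the work of Macko and Weiss [14] on structure spaces of projective spaces is related. Our examples combine Kan–Thurston groups with assembly isomorphisms, a device also used in [13]. The examples are infinite groups; for the closed manifold problem over finite groups see [8].

Section 2 sets up the algebraic description of the spectra. Section 3 constructs the transform and proves (1.4). Section 4 contains the computations and examples.

## 2. Preliminaries

We use Ranicki's spectra of quadratic Poincaré ads [17, §13]. Complexes are based and $L$-groups are simple unless stated otherwise. Canonical isomorphisms between iterated direct sums and pull-backs are suppressed.

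Actions of $C_2$ on spectra are understood in the homotopy coherent sense. For a spectrum $\mathbb E$ with such an action put
$$
\mathbb E^{(k)}=\operatorname{Map}(S^{k-1}_+,\mathbb E)^{hC_2},
$$
with the antipodal action on the sphere. These spectra form the skeletal tower of $\mathbb E^{hC_2}$, and $\mathbb E^{(1)}=\mathbb E$.

Let $\varphi:\pi\to C_2$ have kernel $\rho$. Through $\varphi$, the group $\pi$ acts on $S=\{+,-\}$ and by scalars on $V=\mathbb R^k$. We use two decompositions of $V$ into cones, ordered by inclusion:

- $Q^k=\{-,0,+\}^k$ consists of the faces of the orthants;
- $P^k$ consists of the origin and the half-spaces $\{x_1=\dots=x_{i-1}=0,\ \pm x_i\ge0\}$, $1\le i\le k$.

A *fan* is an invariant subset of $Q^k$ or $P^k$ that is closed under faces. We also allow $\pi$-sets $U$, whose points count as cones of dimension zero. Finally, we allow products $P\times U$, where $P\subset Q^k$ is closed under faces and $\pi$ acts on $U$ alone.

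Write $|p|$ for the dimension of a cone and $\pi_p$ for its stabilizer. If $q\le p$, then $\pi_p$ has finite index in $\pi_q$. Let $s_p$ be the cellular generator of the cone $p$, of degree $|p|$, and let $u_p$ be the dual cochain, of degree $-|p|$.

For a fan $P$, a *$P$-complex* is a finite based free $\mathbb Z\pi$-complex $C=\bigoplus_pC[p]$. Its $\mathbb Z$-basis, defined up to signs, is equivariantly labelled by cones, and its differential does not increase labels. Maps and homotopies do not increase labels either. For $B\subset P$ closed under faces, put
$$
C(B)=\bigoplus_{q\in B}C[q],\qquad C(p)=\bigoplus_{q\le p}C[q],\qquad \widehat C(p)=\bigoplus_{q\ge p}C[q].
$$
The first two are subcomplexes and the third is a quotient. A map is a *simple equivalence* if it is one over $\mathbb Z\pi_p$ on each $C[p]$, or equivalently on each $C(p)$.

We shall meet complexes of the form $\bigoplus_aC[a]\otimes A_a$, where the $A_a$ are finite based complexes of abelian groups. We call $A_a$ the *coefficient* of $C[a]$. The relevant subgroup of $\pi$ acts diagonally, by signed permutations of the bases of the coefficients.

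**Lemma 2.1.** *A map of such complexes that is induced by quasi-isomorphisms of all coefficients is a simple equivalence.*

*Proof.* Filter the mapping cone by $|a|$ and by the degree in $C$. The quotients are sums of complexes induced from complexes $\mathbb ZH\otimes A$, with $A$ acyclic and $H$ acting diagonally. The based isomorphism $h\otimes x\mapsto h\otimes h^{-1}x$ shows that these are induced from the trivial group. Now use $Wh(1)=0$. ∎

Let $\iota$ be an involution of $P$ that commutes with $\pi$. It will be either the identity or a change of sign. Define
$$
T(C,D)=\Big(\bigoplus_pu_p\,C(p)\otimes D(\iota p)\Big)\otimes_{\mathbb Z\pi}\mathbb Z^w, \tag{2.1}
$$
whose differential includes the cellular coboundary. Transposition sends $u_p\,x\otimes y$ to $\iota(u_p)\,y\otimes x$, with the Koszul sign. This is a chain duality in the sense of [17, §1].

The component at $p$ of a cycle $\theta\in T(C,D)$ gives chain maps over $\mathbb Z\pi_p$,
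$$
\text{(a)}\ \ C[p]^*\to D(\iota p),\qquad\qquad\text{(b)}\ \ C(p)^*\to D[\iota p].
$$
Here and below we suppress degree shifts and orientation twists on duals. We call $\theta$ *simple* if all the maps (a) are simple equivalences.

**Lemma 2.2.** *A cycle is simple if and only if all the maps (b) are simple equivalences.*

*Proof.* Let $R$ be the total complex of the $C(q)$, $q\le p$, with $C(q)$ shifted by $|p|-|q|$ and with the cellular coboundary. For $b<p$, the coefficient of $C[b]$ in $R$ is the acyclic complex of the interval $[b,p]$. So $R\to C[p]$ is a simple equivalence.

The map (a) factors through a map $R^*\to D(\iota p)$ defined by $\theta$. This map preserves the filtrations by $|q|$, and its graded pieces are the maps (b) for $q\le p$. The result follows by induction on $|p|$. ∎

Let $\mathbb L(P,\iota)$ be the spectrum of simple quadratic Poincaré ads for (2.1). Thus a simplex is a $P$-complex further labelled by the faces $\sigma$ of a standard simplex. It carries a quadratic structure whose symmetrizations in $T(C[\sigma],C(\sigma))$ are simple. The homotopy groups are the cobordism groups. We omit $\iota$ when it is understood.

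Ads can be restricted to subfans. They can be relabelled along maps of $\pi$-sets, and glued along the passage to a coarser decomposition. They can also be pulled back along finite coverings, which is the transfer.

For an invariant subfan $P'\subset P$ there is a cofibration
$$
\mathbb L(P\setminus P')\to\mathbb L(P)\to\mathbb L(P'), \tag{2.2}
$$
where the first term consists of the ads that vanish on $P'$. Indeed, suppose that $P\setminus P'$ is one orbit under $\pi$ and $\iota$. An ad on $P$ is then an ad on $P'$ together with a null-cobordism of the complex glued from the boundary of that orbit. So (2.2) is the relative sequence of the gluing map, and the general case follows by induction.

**Lemma 2.3.** *Let $P\subset Q^k$ be nonempty and closed under faces, and let $\ell P$ be its intersection with $S^{k-1}$. Let $\pi$ and $\iota$ act on $P\times U$ through $U$. Then restriction to the origin fits into a cofibration*
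$$
\mathbb L(P\times U)\to\mathbb L(U)\to\operatorname{Map}(\ell P_+,\mathbb L(U)),
$$
*whose second map is the inclusion of constants. It is natural for inclusions and automorphisms of $P$ and for automorphisms of $U$.*

*Proof.* By (2.2) and induction on the cones, the natural map
$$
\mathbb L(P\times U)\to\operatorname{holim}_{p\in P}\mathbb L(P_{\le p}\times U)
$$
is an equivalence. The term for $p=0$ is $\mathbb L(U)$. If all other terms are contractible, comparison with the constant diagram $\mathbb L(U)$ gives the assertion.

We prove contractibility by induction on $|p|$. Let $q$ be a facet of $p$. The fan $P_{<p}\setminus\{q\}$ is empty or has contractible link, so its spectrum is contractible by induction. Hence $\mathbb L(\{q\}\times U)\to\mathbb L(P_{<p}\times U)$ is an equivalence. On its source, the gluing map to $\Sigma\mathbb L(\{p\}\times U)$ is the identity up to sign. Now (2.2) shows that $\mathbb L(P_{\le p}\times U)$ is contractible. ∎

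**Lemma 2.4.** *Let $F$ be a functor from $P$-complexes to $P'$-complexes, obtained by totalization from an additive functor on modules. Let $\beta:T(C,D)\to T'(FC,FD)$ be a natural chain map commuting with transposition. Assume that:*

1. *$F$ is an equivalence of homotopy categories, and every $P'$-complex is simply equivalent to some $FC$;*
2. *$\beta$ is a quasi-isomorphism;*
3. *a cycle $\theta$ is simple if and only if $\beta\theta$ is simple.*

*Then $(F,\beta)$ induces an equivalence of $L$-spectra.*

*Proof.* By (3), it induces a map of spectra. Any simple Poincaré complex of the target can be transported to some $FC$ by (1). Its structure lifts to $C$ by (2), and the lift is simple by (3). This proves surjectivity on cobordism groups.

By (1), a null-cobordism of $FC$ can be transported to one whose underlying map is $Ff:FC\to FC'$. Its relative structure lifts by (2). Applying (3) to $T(\operatorname{Cone}f,C')$ shows that the lift is a simple Poincaré pair. This proves injectivity. ∎

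We now describe the spectra in (1.2). Let $[V]$ be the orientation class of $V$, of degree $k$, on which $\pi$ acts by $\varphi^k$. For $P=P^k$ or $Q^k$, take $\iota=\mathrm{id}$ and replace $u_p$ in (2.1) by $v_p=u_p\otimes[V]$. Denote the resulting pairing by $T_V$ and its spectrum by $\mathbb M(P)$.

For a filtration of type $\rho$, the strata of the universal cover of $X$ are indexed by $P^k$. The spectrum $\mathbb LM^k$ is built from iterated fibres of transfer maps (see [10, (2.12)], [15], and [20]). One takes a complex over $\mathbb Z\pi$ with character $w\varphi^k$, then a null-cobordism over $\mathbb Z\rho$ of its transfer. One next takes a null-cobordism of the double glued from this, and so on. These are precisely the data of an ad on $P^k$. Thus
$$
\Sigma^k\mathbb LM^k=\mathbb M(P^k). \tag{2.3}
$$
The forgetful map to $\mathbb M(P^{k-1})$ is gluing along the last coordinate.

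Finally, put
$$
\mathbb N=\mathbb N(\pi)=\mathbb L(S,-1).
$$
Its complexes have the form $C[+]\oplus C[-]$, and the structure pairs $C[+]$ with $C[-]$. Choosing $t\notin\rho$ and writing $C[-]=tC[+]$ identifies $\mathbb N$ with the $L$-spectrum of Wall's twisted antistructure on $\mathbb Z\rho$. Interchanging the two labels is an involution $\Phi$, and this is our action of $C_2$.

Pull-back along $S\to\mathrm{pt}$ and forgetting the labels give maps
$$
r:\mathbb L(\pi)\to\mathbb N^{hC_2},\qquad\lambda:\mathbb N\to\mathbb L(\pi). \tag{2.4}
$$

## 3. Splitting a homotopy equivalence along a filtration

We first replace the flag by the more symmetric fan $Q=Q^k$.

**Proposition 3.1.** *Gluing is an equivalence $\mathbb M(Q^k)\to\mathbb M(P^k)$, compatible with the forgetful maps.*

*Proof.* Filter both spectra by the cones of $P^k$. Over the origin the map is the identity. Over the orbit of the $i$-th half-space, the source is a suspension of the spectrum of ads on $Q^{k-i}$, for the group $\rho$ acting trivially. The map glues such an ad into a single complex. For $i=k$ there is nothing to prove.

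For $i<k$, Lemma 2.3 shows that the ads on $Q^{k-i}$ with one orthant removed form a contractible spectrum. By (2.2), the inclusion of the ads concentrated on that orthant is an equivalence. On these ads, gluing is the identity of a suspension of $\mathbb L(\rho)$. Compatibility holds because the relabellings commute. ∎

For $c\in Q$, let
$$
H(c)=\{a\in Q:\ a_i\ne c_i\text{ whenever }c_i\neq0\}.
$$
This is the closed star of $-c$. If $c'\le c$, then $H(c)\subset H(c')$. Define the transform of a $Q$-complex by
$$
FC=\bigoplus_{c\in Q}s_c\,C(H(c)), \tag{3.1}
$$
with the cellular boundary, the diagonal action of $\pi$, and label $c$ on the summand indexed by $c$.

Projection to $s_0C$ gives a map
$$
FC(c)\to\widehat C(c), \tag{3.2}
$$
natural in $c$. The coefficient of $C[a]$ in its source is the augmented chain complex of the simplex with vertex set $\{i:c_i\ne0,\ a_i\ne c_i\}$. This complex is acyclic unless the set is empty, that is, unless $a\ge c$. By Lemma 2.1, (3.2) is a simple equivalence.

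**Lemma 3.2.** *The functor $F$ satisfies condition (1) of Lemma 2.4.*

*Proof.* Orient all orthants as $V$, and consider
$$
[V]\otimes C(-c)\to\widehat{FC}(c),\qquad [V]\otimes x\mapsto\sum_{c'\ge c,\ |c'|=k}s_{c'}x .
$$
This is a chain map, natural in $c$. Its maps of coefficients are tensor products of those for $k=1$, so it suffices to examine that case.

For $c=\varepsilon\in\{+,-\}$ the map is an isomorphism. For $c=0$, the coefficient of $C[0]$ in the target is $\langle s_0,s_+,s_-\rangle$, with homology generated by $s_+-s_-$. The coefficient of $C[\varepsilon]$ is the acyclic complex $\langle s_0,s_{-\varepsilon}\rangle$. Together with (3.2), this gives natural simple equivalences of diagrams
$$
[V]\otimes C(-c)\longrightarrow\widehat{FC}(c)\longleftarrow F^2C(c).
$$

The diagram $c\mapsto C(c)$ of a $Q$-complex is a bounded complex of sums of representable equivariant diagrams, which are projective. Hence the zigzag determines a natural isomorphism in the homotopy category of $Q$-complexes, and it is simple. So $F^2$ is isomorphic to the invertible functor that negates labels and tensors with $[V]$. Both parts of (1) follow. ∎

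Let $\widehat T$ be the pairing (2.1) on $Q$ for $\iota=-1$.

**Lemma 3.3.** *There is a natural quasi-isomorphism $\beta:T_V(C,D)\to\widehat T(FC,FD)$ that commutes with transposition.*

*Proof.* Before passing to $\pi$-coinvariants, the coefficients of $C[a]\otimes D[b]$ on the two sides are
$$
A_{ab}=\langle v_p:\ p\ge a,\ p\ge b\rangle
$$
and
$$
B_{ab}=\langle u_cs_{c'}s_{c''}:\ c'\le c,\ c''\le-c,\ a\in H(c'),\ b\in H(c'')\rangle .
$$
They are subcomplexes of $A_{00}$ and $B_{00}$, and are tensor products of the corresponding complexes for $k=1$. We construct a chain map $A_{00}\to B_{00}$ for $k=1$ and take its tensor power.

For $k=1$ we have
$$
ds_\varepsilon=s_0,\qquad du_0=u_++u_-,\qquad dv_0=v_+-v_-,
$$
where $s_\varepsilon,u_\varepsilon,v_0$ have degrees $1,-1,1$. Put
$$
\begin{aligned}
\beta(v_\varepsilon)&=u_0s_0s_0+u_\varepsilon s_0s_{-\varepsilon}+u_{-\varepsilon}s_{-\varepsilon}s_0,\\
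\beta(v_0)&=u_-s_-s_+-u_+s_+s_- .
\end{aligned} \tag{3.3}
$$
Then $d\beta(v_\varepsilon)=0$, and
$$
d\beta(v_0)=u_+s_0s_-+u_-s_-s_0-u_-s_0s_+-u_+s_+s_0=\beta(v_+)-\beta(v_-).
$$

Transposition fixes each $v_p$, and sends $u_cs_{c'}s_{c''}$ to $(-1)^{|c'||c''|}u_{-c}s_{c''}s_{c'}$. An element outside $\rho$ negates all indices and sends $v_0$ to $-v_0$. The formulas (3.3) commute with both operations. They also carry $A_{ab}$ into $B_{ab}$.

By the coefficient calculation for (3.2), $B_{ab}$ maps quasi-isomorphically to $\langle u_c:c\le a,\ -c\le b\rangle$. If $(a,b)=(\varepsilon,-\varepsilon)$, this complex is acyclic and $A_{ab}=0$. Otherwise it is $\langle u_0\rangle$, and the generator $v_\varepsilon$ of $H_*(A_{ab})=\mathbb Z$ maps to $u_0$.

Thus $\beta$ is a quasi-isomorphism on all coefficients, for every $k$. It remains one on coinvariants, since both sides are bounded complexes of free $\mathbb Z\pi$-modules. ∎

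**Lemma 3.4.** *A cycle $\theta\in T_V(C,D)$ is simple if and only if $\beta\theta$ is simple.*

*Proof.* Fix $a\in Q$, and let $\operatorname{St}a=H(-a)$ be its closed star. Up to a shift, $FC[-a]=C(\operatorname{St}a)$. Compose the map (a) for $\beta\theta$ at $-a$ with the simple equivalence (3.2). We obtain
$$
\Delta_a:C(\operatorname{St}a)^*\to\widehat D(a).
$$
This map is read off from the coefficient of $u_{-a}s_{-a}s_0$ in (3.3). Up to sign, it is given by the sum of the components $\theta_p$ over all orthants $p\ge a$.

Consider $R_a=\bigoplus_{p\ge a}v_pC(p)$ and its augmentation to $C(\operatorname{St}a)$. The coefficient of $C[b]$ in $R_a$ is $A_{ab}$. It resolves $\mathbb Z$ if $b\in\operatorname{St}a$, and is zero otherwise. So the augmentation is a simple equivalence.

The components $\theta_p$ with $p\ge a$ define a chain map $R_a^*\to\widehat D(a)$, through which $\Delta_a$ factors. It preserves the filtrations by $|p|$. Its graded pieces are the maps
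$$
C(p)^*\to D[p],\qquad p\ge a,
$$
of type (b) for $\theta$, induced from $\pi_p$ to $\pi_a$. By downward induction on $a$, all the $\Delta_a$ are simple equivalences if and only if all these maps are. Lemma 2.2 completes the proof. ∎

**Theorem 3.5.** *For every Browder–Livesay filtration (1.1) of type $\rho$ there is an equivalence*
$$
\Sigma^{k+1}\mathbb LSF^k\simeq\mathbb N^{(k)}.
$$
*Under it, the second map of (1.2) is the composite*
$$
\mathbb L(\pi)\xrightarrow{\ r\ }\mathbb N^{hC_2}\to\mathbb N^{(k)}.
$$
*The equivalences carry the forgetful maps to restriction along $S^{k-2}\subset S^{k-1}$. In particular,*
$$
LSF^k_m\cong\pi_{m+k+1}\mathbb N^{(k)},
$$
*and $\operatorname{holim}_k\Sigma^k\mathbb LM^k$ is the homotopy fibre of $r$.*

*Proof.* By (2.3), Proposition 3.1, and Lemmas 2.4 and 3.2–3.4, we have
$$
\Sigma^k\mathbb LM^k\simeq\mathbb M(Q^k)\simeq\mathbb L(Q^k,-1). \tag{3.4}
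$$

Since $H(c,0)=H(c)\times Q^1$, the functor $F$ turns gluing along the last coordinate into restriction to $Q^{k-1}\times\{0\}$. The same holds for $\beta$. Indeed, the coefficient of $u_0s_0s_0$ in (3.3) is the gluing augmentation $v_\pm\mapsto1$, $v_0\mapsto0$. So (3.4) is an equivalence of towers, and the map to $\mathbb L(\pi)$ becomes restriction to the origin.

Let $\pi$ and $\iota=-1$ act on $Q\times S$ through $S$. Let $C_2$ act by $(p,s)\mapsto(-p,-s)$. The double covering
$$
Q\times S\to Q,\qquad(p,s)\mapsto sp,
$$
commutes with $\pi$ and $\iota$, and is invariant under $C_2$. Pull-back therefore gives a commutative square
$$
\begin{matrix}
\mathbb L(Q,-1)&\longrightarrow&\mathbb L(Q\times S)^{hC_2}\\
\downarrow&&\downarrow\\
\mathbb L(\pi)&\xrightarrow{\ r\ }&\mathbb N^{hC_2},
\end{matrix} \tag{3.5}
$$
whose vertical maps are restrictions to the origin.

We claim that (3.5) is a pull-back. By (2.2), the vertical fibres are filtered by the pairs $\{p,-p\}$ of nonzero cones. For one such pair, the map of filtration quotients is
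$$
\mathbb L(\{p,-p\},-1)\to\big(\mathbb L(\{p\}\times S)\times\mathbb L(\{-p\}\times S)\big)^{hC_2}.
$$
The group $C_2$ interchanges the two factors, so the target projects by an equivalence to the first factor. The covering restricts to an isomorphism $\{p\}\times S\to\{p,-p\}$. Hence the displayed map is an equivalence, which proves the claim.

By Lemma 2.3, the cofibre of the right vertical map is $\mathbb N^{(k)}$, and the map to it from $\mathbb N^{hC_2}$ is restriction. By (1.2) and (3.4), the cofibre of the left vertical map is $\Sigma^{k+1}\mathbb LSF^k$. The whole construction is natural for $Q^{k-1}\subset Q^k$, and $\operatorname{holim}_k\mathbb N^{(k)}=\mathbb N^{hC_2}$. ∎

The towers $\Sigma^k\mathbb LM^k$ and $\Sigma^{-1}\mathbb N^{(k)}$ thus have the same relative terms. This gives the following description.

**Corollary 3.6.** *The spectral sequence of the Hambleton–Kharshiladze filtration beginning with $\mathbb L(\pi)$ is, up to reindexing, the homotopy fixed point spectral sequence of $\mathbb N$. It has*
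$$
E_2^{p,q}=H^p\big(C_2;LN_{q-2}(\rho\to\pi)\big),\qquad d_j:E_j^{p,q}\to E_j^{p+j,\,q+j-1}.
$$
*The kernels of the maps $r_k$ are the preimages under $r$ of the skeletal filtration of $\pi_*\mathbb N^{hC_2}$.*

We can now evaluate all the invariants on the image of the map $\lambda$ in (2.4). For a spectrum $\mathbb E$ with $C_2$-action, let
$$
\operatorname{Nm}:\mathbb E\simeq(C_{2+}\wedge\mathbb E)^{hC_2}\to\mathbb E^{hC_2}
$$
be the norm. Let $\operatorname{Nm}_k$ be its composite with restriction to $\mathbb E^{(k)}$.

**Proposition 3.7.** *We have $r\lambda\simeq\operatorname{Nm}$. Hence $r_k\lambda=\operatorname{Nm}_k$ on homotopy groups.*

*Proof.* The map $r\lambda$ is pull-back along the first projection $S\times S\to S$, followed by relabelling along the second. Here $\pi$ and $\iota$ act diagonally, and $C_2$ acts on the second factor.

The diagonal and the antidiagonal of $S\times S$ are invariant under $\pi$ and $\iota$, and $C_2$ interchanges them. So $\mathbb L(S\times S)\simeq C_{2+}\wedge\mathbb N$. The first operation is the equivalence $\mathbb N\simeq(C_{2+}\wedge\mathbb N)^{hC_2}$, and the second is the action map. ∎

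## 4. Examples and applications

We begin with the case in which the extension $\rho\to\pi$ is a direct product.

**Theorem 4.1.** *Let $\pi=\rho\times\langle t\rangle$, where $t$ has order two. If $w(t)=1$, then*
$$
LSF^k_m\cong\bigoplus_{i=0}^{k-1}H^i\big(\mathbb{RP}^{k-1};L_{m+k+1+i}(\rho)\big).
$$
*If $w(t)=-1$, then*
$$
LSF^k_m\cong\bigoplus_{i=1}^{k}H^i\big(\mathbb{RP}^{k};L_{m+k+2+i}(\rho)\big).
$$

*Proof.* Suppose first that $w(t)=1$. Taking coinvariants of $t$ is a $\Phi$-invariant equivalence from $S$-complexes to based $\mathbb Z\rho$-complexes. The map $x\otimes y\mapsto[x]\otimes[y]$ identifies (2.1) with the usual pairing. So $\mathbb N\simeq\mathbb L(\rho)$ with the trivial action, and Theorem 3.5 gives
$$
\Sigma^{k+1}\mathbb LSF^k\simeq\operatorname{Map}(\mathbb{RP}^{k-1}_+,\mathbb L(\rho)).
$$

Now let $w(t)=-1$, and put $w'=w\varphi$. Restriction to the hyperplane $x_1=0$ gives a square
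$$
\begin{matrix}
\mathbb M(P^{k+1};w')&\to&\Sigma\mathbb M(P^k;w)\\
\downarrow&&\downarrow\\
\mathbb M(P^1;w')&\to&\Sigma\mathbb L(\pi,w).
\end{matrix}
$$
It is a pull-back, because both horizontal fibres are $\mathbb L(\rho)$. Compare the vertical fibres and apply the first case to $w'$. This gives
$$
\Sigma^{k+2}\mathbb LSF^k\simeq\operatorname{Map}_*(\mathbb{RP}^k,\mathbb L(\rho)).
$$

The spectrum $\mathbb L(\rho)$ is an $MSO$-module, and its localization at $2$ is a generalized Eilenberg–Mac Lane spectrum [18]. The reduced cohomology of $\mathbb{RP}^{2j}$ in any theory is annihilated by a power of $2$. So it can be computed at $2$, where it is the stated sum. For $\mathbb{RP}^{2j+1}$, evaluation on the oriented fundamental class splits off the contribution of the top cell. ∎

**Corollary 4.2.** *Let $N$ be a closed simply connected manifold. Consider the triple*
$$
N\times\mathbb{RP}^{l}\subset N\times\mathbb{RP}^{l+1}\subset N\times\mathbb{RP}^{l+2},
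$$
*where $l\ge2$ and $\dim N+l\ge5$. For $m=0,1,2,3\pmod 4$, the groups $LSP_m$ are*
$$
\mathbb Z,\ \mathbb Z,\ \mathbb Z/2,\ \mathbb Z/2\quad(l\text{ odd}),\qquad\qquad
\mathbb Z/2,\ \mathbb Z/2,\ \mathbb Z/2,\ 0\quad(l\text{ even}).
$$

This is Theorem 4.1 with $k=2$ and $L_*(1)=\mathbb Z,0,\mathbb Z/2,0$. It recovers the six groups found in [10, Theorem 4.4]. It also shows that the undetermined map $\mathbb Z\to\mathbb Z$ in that theorem is multiplication by $\pm2$.

In contrast with Theorem 4.1, the action on $\mathbb N$ can be very complicated. From now on all orientation characters are trivial. We identify based complexes with their suspension spectra.

We use two published results.

- **Leary [13, Theorem A].** Every finite simplicial complex receives a map from a finite locally CAT(0) cubical complex that induces an isomorphism on homology with all local coefficients.
- **Bartels and Lück [2].** Let $\Gamma_0$ be a torsion-free group acting properly, cocompactly and isometrically on a finite-dimensional CAT(0) space. For every ring with involution $R$, the assembly map $B\Gamma_{0+}\wedge\mathbb L^{\langle-\infty\rangle}(R)\to\mathbb L^{\langle-\infty\rangle}(R\Gamma_0)$ is an equivalence.

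**Proposition 4.3.** *Let $E$ be a finite simply connected based $C_2$-CW complex, free away from the base point. There are a finitely presented group $\pi$ with exactly one subgroup of index two, and equivariant maps*
$$
\Sigma^2E\xrightarrow{\ \alpha\ }\mathbb N(\pi)\xrightarrow{\ \omega\ }\Sigma^2E\wedge H\mathbb F_2,
$$
*such that $\omega\alpha$ induces the mod $2$ Hurewicz homomorphism on homotopy groups.*

*Proof.* **Step 1: a torsion-free group.** Choose $m>\dim E+2$, and let $W=E\times S^m$ with the diagonal action. This action is free. The map $W_+\to E$ has an equivariant stable section. Indeed, $W_+\to E\wedge S^m_+$ splits stably. The $m$-connected map $E\wedge S^m_+\to E$ also splits, since $E$ is built from free cells of smaller dimension.

Apply Leary's theorem to a finite simplicial model of $W/C_2$. We obtain a torsion-free CAT(0) group $\Gamma$ and an epimorphism $\varphi_1:\Gamma\to C_2$ with kernel $\Gamma_0$. The double cover $B$ of $B\Gamma$ maps to $W$ by an equivariant homology equivalence. Hence $\Gamma_0$ is perfect, and there are equivariant stable maps
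$$
E\to B_+\to E \tag{4.1}
$$
whose composite is the identity.

**Step 2: an Arf class.** Let
$$
G=\langle g,t\mid g^7=t^2=(gt)^2=1\rangle,
$$
and let $\varphi_2:G\to C_2$ have kernel $C_7=\langle g\rangle$. Writing $C[-]=tC[+]$ identifies $\mathbb N(G)$ with the $L$-spectrum of $\mathbb Z[C_7]$ with the identity involution. Let $z\in\pi_2\mathbb N(G)$ be the class of the $(-1)$-quadratic form
$$
\begin{pmatrix}1&1\\0&a\end{pmatrix},\qquad a=1+g+g^2+g^4 .
$$
Its bilinear form is the standard symplectic form, so it is simple.

Choose $\zeta\in\mathbb F_8$ with $\zeta^3+\zeta+1=0$. Then
$$
a(\zeta)=1,\qquad a(\zeta^{-1})=0,\qquad a(1)=4.
$$
The Arf invariant of such a form over $\mathbb F_8$ is the trace of $a$ to $\mathbb F_2$. So $g\mapsto\zeta$ sends $z$ to the generator of $L_2(\mathbb F_8)=\mathbb Z/2$, whereas $g\mapsto\zeta^{-1}$ sends it to zero. Also, $G\to\langle t\rangle$ sends $z$ to zero in $\pi_2\mathbb N(\langle t\rangle)=L_2(\mathbb Z)$.

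**Step 3: the product.** Put $K=\Gamma\times G$, with the character $\varphi=\varphi_1\varphi_2$. For a $\Gamma$-set $U$ define two spectra.

- $\mathbb A(U)=\mathbb L(U\times S,\iota)$ is formed for the group $K$. Here $\Gamma$ acts on $U$, the group $G$ acts on $S$ by $\varphi_2$, and $\iota$ changes the sign in $S$.
- $\mathbb B(U)$ is the spectrum $\mathbb L^{\langle-\infty\rangle}$ of finitely generated free $\mathbb F_8\Gamma$-modules labelled by $U$, with the untwisted duality.

Taking $\Gamma$-coinvariants gives equivalences $\mathbb A(\Gamma)\to\mathbb N(G)$ and $\mathbb B(\Gamma)\to\mathbb L^{\langle-\infty\rangle}(\mathbb F_8)$. They are invariant under right translations of $\Gamma$. The assembly maps of [5] are natural in $U$. For $U=\Gamma/\Gamma_0$ they are therefore $C_2$-equivariant maps
$$
B_+\wedge\mathbb N(G)\to\mathbb A(\Gamma/\Gamma_0),\qquad
B_+\wedge\mathbb L^{\langle-\infty\rangle}(\mathbb F_8)\to\mathbb B(\Gamma/\Gamma_0). \tag{4.2}
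$$
The second is an equivalence by the theorem of Bartels and Lück.

Identify $\Gamma/\Gamma_0$ with $\{+,-\}$. Multiplication of signs induces an equivariant map $\mu:\mathbb A(\Gamma/\Gamma_0)\to\mathbb N(K)$. Define $\alpha_K$ to be the composite
$$
\Sigma^2B_+\xrightarrow{1\wedge z}B_+\wedge\mathbb N(G)\to\mathbb A(\Gamma/\Gamma_0)\xrightarrow{\ \mu\ }\mathbb N(K).
$$

Let $e\in\mathbb F_8[C_7]$ be the primitive idempotent with $eg=\zeta e$. Define $\kappa:\mathbb N(K)\to\mathbb B(\Gamma/\Gamma_0)$ by $(\kappa C)[u]=e(\mathbb F_8\otimes C[u])$. On structures, put
$$
x\otimes y\longmapsto ex\otimes ety+etx\otimes ey. \tag{4.3}
$$
This is well defined on $K$-coinvariants, because $etg=\zeta^{-1}et$ and $t^2=1$. It commutes with transposition and with $\Phi$.

If the $C_2$-action is ignored, $\kappa$ is restriction to $\Gamma_0\times G$ followed by the change of rings $\mathbb Z[\Gamma_0\times C_7]\to\mathbb F_8\Gamma_0$, $g\mapsto\zeta$. Hence it preserves Poincaré structures.

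The two summands of (4.3) likewise define natural transformations
$$
\kappa_\pm:\mathbb A(U)\to\mathbb B(U),\qquad(\kappa_\pm C)[u]=e(\mathbb F_8\otimes C[u,\pm]).
$$
For $U=\Gamma$, they are the changes of rings $g\mapsto\zeta^{\pm1}$. We have $(\mu C)[u]=C[u,+]\oplus C[-u,-]$, and this sum becomes orthogonal after applying $\kappa$. Therefore
$$
\kappa\mu\simeq\kappa_++\Phi\kappa_-.
$$

By Step 2 and naturality of assembly, $\kappa\alpha_K$ agrees on homotopy groups with $1\wedge\mathrm{Arf}$ followed by the second map of (4.2). Here $\mathrm{Arf}$ denotes the generator of $L_2(\mathbb F_8)$.

Since $\mathbb L^{\langle-\infty\rangle}(\mathbb F_8)$ is a $2$-local $MSO$-module, it has a map to $\Sigma^2H\mathbb F_2$ that detects this generator. Combining that map with $\kappa$ and the inverse of the second map of (4.2) gives an equivariant map
$$
\omega_K:\mathbb N(K)\to\Sigma^2B_+\wedge H\mathbb F_2.
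$$
The composite $\omega_K\alpha_K$ induces the Hurewicz homomorphism.

**Step 4: removing the other subgroups of index two.** Let
$$
K'=\{(k_1,k_2,k_3)\in K^3:\ \varphi(k_1)=\varphi(k_2)=\varphi(k_3),\ \ \varphi_1(k_1k_2k_3)=1\}.
$$
Put $\pi=K'\rtimes C_3$, where $C_3$ permutes the coordinates cyclically. This group has finite index in $K\wr C_3$, so it is finitely presented.

Its normal subgroup $(\Gamma_0\times C_7)^3$ has no nontrivial homomorphism to $C_2$, and the quotient is $C_2\times A_4$. Thus $\pi$ has exactly one nontrivial character with values in $C_2$. It is given on $K'$ by $\varphi(k_1)$, and is trivial on $C_3$.

Define two endomorphisms of $K$. The first, $f_2$, is the identity on $\Gamma$ and the retraction onto $\langle t\rangle$ on $G$. The second, $f_3$, is $\varphi$ followed by $C_2\cong\langle t\rangle\subset K$. Both preserve $\varphi$, and $f_3=f_3f_2$. The homomorphism $h=(\mathrm{id},f_2,f_3)$ maps $K$ into $K'$.

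Induction along $h$ gives an equivariant map $h_*:\mathbb N(K)\to\mathbb N(\pi)$. Restriction to $K'$, followed by induction along the first projection, gives an equivariant map $\tau:\mathbb N(\pi)\to\mathbb N(K)$. Decomposing over the three cosets of $K'$ yields
$$
\tau h_*\simeq1+f_{2*}+f_{3*}.
$$

The construction of $\alpha_K$ is natural in $G$, and $z$ vanishes in $\pi_2\mathbb N(\langle t\rangle)$. So $f_{2*}\alpha_K\simeq0$, and then $f_{3*}\alpha_K\simeq0$ as well. Thus $\tau h_*\alpha_K\simeq\alpha_K$. The maps $h_*\alpha_K$ and $\omega_K\tau$, composed with those of (4.1), are the required $\alpha$ and $\omega$. ∎

In the next two proofs, $\mathcal C^k$ denotes the mod $2$ cellular chain complex of $S^k$. It is free over $\mathbb F_2[C_2]$ on $\sigma_0,\dots,\sigma_k$, with $d\sigma_i=(1+\Phi)\sigma_{i-1}$. An element $b\in\mathbb F_2[C_2]$ is a unit exactly when $(1+\Phi)b\ne0$.

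**Theorem 4.4.** *For every $k\ge1$ and every $n$, there are a finitely presented group $\pi$ with exactly one subgroup of index two and an element $x\in L_n(\pi)$ such that*
$$
r_k(x)=0,\qquad r_{k+1}(x)\neq0.
$$
*Thus the $(k+1)$-st iterated Browder–Livesay invariant of $x$ is nontrivial, and $x$ is not realized by a normal map of closed manifolds. All Browder–Livesay invariants of $x$ of order at most $k$ vanish, for every filtration.*

*Proof.* Choose $l>k+1$ with $l+2\equiv n\pmod4$. The norm $\operatorname{Nm}_k$ of a generator of $\pi_0(C_{2+})$ is an equivariant stable map $S^{k-1}_+\to C_{2+}$. Its source consists of free cells. By the Freudenthal theorem, it is therefore represented by an equivariant cellular map
$$
\Sigma^lS^{k-1}_+\to\Sigma^lC_{2+}.
$$
Let $E$ be the mapping cone, and let $y\in\pi_l(E)$ be the class of one of the two bottom spheres. By construction, $\operatorname{Nm}_k(y)=0$.

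The attaching map sends a bottom cell of its source to the sum of the two bottom cells of its target. So the reduced mod $2$ chain complex of $E$ is $\mathcal C^k$ shifted by $l$. The Hurewicz image $\bar y$ is represented by $\sigma_0$.

The class $\operatorname{Nm}_{k+1}(\bar y)$ is then the equivariant homotopy class of the following endomorphism of $\mathcal C^k$:
$$
\sigma_0\mapsto(1+\Phi)\sigma_0,\qquad\sigma_i\mapsto0\quad(i>0).
$$
Suppose that $\sigma_i\mapsto b_i\sigma_{i+1}$ were a null-homotopy, with $b_k=0$. Then
$$
(1+\Phi)b_0=1+\Phi,\qquad(1+\Phi)b_i=(1+\Phi)b_{i-1}\quad(1\le i\le k).
$$
All the $b_i$ would be units, contradicting $b_k=0$. Hence $\operatorname{Nm}_{k+1}(\bar y)\ne0$.

Apply Proposition 4.3 to $E$, and put $x=\lambda\alpha(y)\in L_{l+2}(\pi)\cong L_n(\pi)$. Proposition 3.7 and naturality of the norm give
$$
r_k(x)=\alpha\operatorname{Nm}_k(y)=0,\qquad\omega\,r_{k+1}(x)=\operatorname{Nm}_{k+1}(\bar y)\ne0.
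$$
Finally, all Browder–Livesay filtrations with fundamental group $\pi$ have the same type, because the subgroup of index two is unique. ∎

For $k=2$, this gives a nontrivial third invariant, and so supplies the example missing in [9]. For every $k\ge2$, the element $x$ is invisible to the invariants $A$ and $B$ of [6] and to the $LSP$-invariant of [10].

**Theorem 4.5.** *For every $j\ge2$, there is a finitely presented group whose surgery spectral sequence has $d_j\ne0$.*

*Proof.* Apply Proposition 4.3 to $E=\Sigma^2S^{j-1}_+$, and let $y\in\pi_2(E)$ be the class of a point of the sphere. The identity map shows that $y$ lifts to $\pi_2E^{(j)}$. So $\alpha(y)$ survives to the page $E_j$ of the spectral sequence in Corollary 3.6.

If $d_j\alpha(y)=0$, then $\alpha(y)$ lifts to $\mathbb N^{(j+1)}$. Applying $\omega$ gives an equivariant chain map $\mathcal C^j\to\mathcal C^{j-1}$ that is nonzero on $H_0$. Write it as $\sigma_i\mapsto b_i\sigma_i$, with $b_j=0$. Then $b_0$ is a unit and $(1+\Phi)b_i=(1+\Phi)b_{i-1}$ for $1\le i\le j$. This contradicts $b_j=0$. ∎
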